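\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Short proofs for centrally symmetric neighborly polytopes
with many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Barvinok, Lee,
and Novik on explicit centrally symmetric polytopes with many faces.
A closed formula, checked by one inequality, gives a centrally
symmetric $2$-neighborly $d$-polytope with $2^{d-1}+2$ vertices.
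This exceeds their count of about $3^{d/2}$, and was previously
reached by Novik through an iterated perturbation. Their bound on the
number of edges follows from the factorization of one cubic. For
$k\geq 3$, we place the ordinary moment curve over the facets of a
cube and obtain, for large $d$, centrally symmetric $k$-neighborly
$d$-polytopes with more than $2^{2d/(k^22^k)}$ vertices. Their bounds
on higher-dimensional faces and on strictly antipodal sets follow as
well.
\end{abstract}

\section{Introduction}

\subsection{Neighborliness under central symmetry}
How many vertices can a polytope have if it is symmetric about the
origin and has all the low-dimensional faces that this symmetry
permits? This note concerns explicit lower bounds for that number,
and its aim is to make their proofs short.

A polytope $P$ with $P=-P$ is called {\em centrally symmetric}, or
{\em cs}. We call it {\em $k$-neighborly} when any $k$ of its
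vertices that include no opposite pair are the vertices of a
$(k-1)$-dimensional face. Linial and Novik \cite{LN} showed that a cs
$2$-neighborly $d$-polytope has at most $2^d$ vertices. Random
constructions \cite{LN,RV} give cs $k$-neighborly $d$-polytopes with
$2^{\Omega(d/k)}$ vertices. Barvinok, Lee, and Novik \cite{BLN} gave
explicit constructions of the following polytopes.
\begin{itemize}
\item[(a)] For $m\geq2$, a cs $2$-neighborly polytope of dimension
$2(m+1)$ with $2(3^m-1)$ vertices \cite[Theorem 3.2(1)]{BLN}.
\item[(b)] For $m,s\geq2$, a cs polytope of dimension $2(m+1)$ with
$N=2s(3^m-1)$ vertices and at least
$N(N-s-1)/2>(1-3^{-m})\binom N2$ edges \cite[Theorem 3.2(2)]{BLN}.
\item[(c)] For $k\geq3$ and any $k$-independent family $\F$ of
subsets of $\{1,\ldots,m\}$, a cs $k$-neighborly polytope with $2|\F|$
vertices and dimension at most $2k(m+1)-2m\lfloor(k+1)/3\rfloor$
\cite[Theorem 5.2]{BLN}.
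\end{itemize}
With the families of \cite{FLL}, statement (c) gives about $2^{cd}$
vertices in dimension $d$, where $c=3/(20k^22^k)$, and $c=0.023$ for
$k=3$. The same construction yields cs $d$-polytopes with arbitrarily
large vertex number $N$ and at least $(1-k^22^{-cd})\binom Nk$ faces
of dimension $k-1$. We prove all of these statements.

The proof of (a) in \cite{BLN} is an induction based on a theorem of
Smilansky \cite{Sm}. Novik \cite{Nov} later raised the number of
vertices to $2^{d-1}+2$ by adapting the acute sets of Gerencs\'er and
Harangi \cite{GH}. Hers is the simplest earlier proof we know. It
moves the vertices of a $(d-1)$-cube into an extra dimension one
opposite pair at a time, chooses each step by a continuity argument,
controls two types of angles, and then finds the edges by a case
distinction. In Theorem~\ref{sphere} we keep the idea of \cite{GH,Nov}
of perturbing a cube at rapidly decreasing scales, but we keep all
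points {\em on the unit sphere}. There the edge $[p,q]$ is exposed by
the vector $p+q$, and all the angle conditions become one inequality
that is symmetric in three points. As a result the vertices are given
by a formula, and the proof has neither an induction nor cases.

For (b) we use the polytopes of \cite{BLN}, together with their idea
of tripling angles, and simplify only the verification.
Theorem~\ref{edges} writes down a supporting function for each
required edge. It covers the original polytopes of both (a) and (b).

The proof of (c) in \cite{BLN} encodes sets as ternary expansions of
points of a circle. It then invokes the local neighborliness of the
symmetric moment curve, which is the main theorem of a separate paper
\cite{BLN2}. Theorem~\ref{kneighb} needs neither step. It builds a
different polytope from the same family $\F$, with the same number of
vertices and a smaller bound on the dimension, and its proof is the
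classical one for cyclic polytopes \cite{Gale}.
Corollary~\ref{many} then gives $c=2/(k^22^k)$ without using
\cite{FLL}.

\subsection{Strictly antipodal pairs}
Two points of a finite set $Y\subset\R^d$ are {\em strictly antipodal}
if they are the unique maximizer and the unique minimizer on $Y$ of
some linear functional. Consider sets that affinely span $\R^d$. Let
$A'(d)$ be the largest size of such a set in which all pairs are
strictly antipodal, and let $A'_d(n)$ be the largest number of
strictly antipodal pairs in such a set of size $n$.

Danzer and Gr\"unbaum \cite{DG} proved that $A'(d)\leq2^d$, and
Erd\H{o}s and F\"uredi \cite{EF} showed that $A'(d)$ grows
exponentially. From (a) and (b), it was deduced in \cite{BLN} that
\begin{equation}\label{old}
A'(d)\geq L \quad\mbox{and}\quad
A'_d(n)\geq\Bigl(1-\frac1L\Bigr)\frac{n^2}{2}-O(n),
\quad\mbox{where } L=3^{\lfloor d/2\rfloor-1}-1,\ d\geq4.
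\end{equation}
The first bound has since been improved to $2^{d-1}+1$ in \cite{GH}.
Theorem~\ref{antipodal} recovers both bounds of (\ref{old}).

\bigskip
Section 2 records the two facts about faces that we need. Section 3
proves (a) and (b), Section 4 derives (\ref{old}), and Section 5
proves (c) and its consequences.

\section{Exposed sets}
Let $V\subset\R^d$ be finite. A nonempty set $S\subset V$ is
{\em exposed} in $V$ if some affine function is zero on $S$ and
positive on $V\setminus S$. In that case $\conv(S)$ is a face of
$\conv(V)$. We use two standard facts.

First, if $W$ is exposed in $V$ and $S$ is exposed in $W$, then $S$ is
exposed in $V$. Indeed, if $f$ and $g$ are the respective functions,
then $g+\lambda f$ works for large $\lambda$.

Second, if all nonempty subsets of $S$ are exposed in $V$, then $S$ is
the vertex set of a face of dimension $|S|-1$. Indeed, no point of $S$
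can then lie in the affine hull of the others.

\section{Cs polytopes with many edges}
We begin with the construction of $2$-neighborly polytopes, which
rests on the following criterion. It is the spherical case of Novik's
lemma on almost acute sets \cite[Lemma 2]{Nov}.

\begin{lemma}\label{triple}
Let $V=-V$ be a finite set of unit vectors such that
\begin{equation}\label{three}
1+\ip pq+\ip qr+\ip rp>0
\end{equation}
whenever no two of $p,q,r\in V$ are equal or opposite. Then $\conv(V)$
is a cs $2$-neighborly polytope with vertex set $V$.
\end{lemma}

\begin{proof}
Each $p\in V$ is exposed by $1-\ip pz$. For $q\in V\setminus\{\pm p\}$,
the function $1+\ip pq-\ip{p+q}z$ is zero at $z=p,q$ and positive at
$z=-p,-q$. At every other point $z=-r$ of $V$ it equals the left side
of (\ref{three}).
\end{proof}

\begin{theorem}\label{sphere}
Let $d\geq3$, $M=2^{d-2}$, and $\epsilon=1/(7d)$. Let
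$\pm u_1,\ldots,\pm u_M$ be the vertices of the cube inscribed in the
unit sphere of $\R^{d-1}$, that is, the vectors with all coordinates
$\pm1/\sqrt{d-1}$. Put $u_0=u_1$ and
\[
p_i=\Bigl(\sqrt{1-\epsilon^{2i}}\;u_i,\ \epsilon^i\Bigr)\in\R^d,
\qquad i=0,1,\ldots,M.
\]
Then $\conv(\pm p_0,\ldots,\pm p_M)$ is a cs $2$-neighborly
$d$-polytope with $2^{d-1}+2$ vertices.
\end{theorem}

\begin{proof}
The points $\pm p_i$ are distinct unit vectors. They span $\R^d$,
since $p_0=(0,\ldots,0,1)$ and the $u_i$ span $\R^{d-1}$. It remains
to check (\ref{three}) for three points with distinct indices,
\[
p=\bigl(\sqrt{1-a^2}\,u,\ a\bigr),\qquad
q=\bigl(\sqrt{1-b^2}\,v,\ b\bigr),\qquad
r=\bigl(\sqrt{1-c^2}\,w,\ c\bigr).
\]
As (\ref{three}) is symmetric, we may assume that $p$ has the smallest
index, so that $|b|,|c|\leq\epsilon|a|$.

The vertices $v$ and $w$ of the cube are not opposite, so they agree
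in $\ell\geq1$ coordinates. Then $1+\ip vw=2\ell/(d-1)$ and
$|\ip u{v+w}|\leq2\ell/(d-1)$. With $(v,0)$ and $(w,0)$ in place of
$q$ and $r$, the left side of (\ref{three}) is therefore
\[
1+\ip vw+\sqrt{1-a^2}\,\ip u{v+w}
\ \geq\ \frac{2\ell}{d-1}\Bigl(1-\sqrt{1-a^2}\Bigr)
\ \geq\ \frac{a^2}{d-1}.
\]
Restoring $q$ and $r$ changes the three inner products by at most
$b^2+|ab|$, $b^2+c^2+|bc|$, and $c^2+|ac|$, respectively. Each of
these is at most $2\epsilon a^2$, and $6\epsilon<1/(d-1)$.
\end{proof}

\begin{remark}
Condition (\ref{three}) passes to subsets. By keeping a basis among
the $p_i$ and discarding other opposite pairs, we obtain every even
number of vertices from $2d$ to $2^{d-1}+2$. For $d=2(m+1)\geq6$ this
range contains $2(3^m-1)$, which proves (a).
\end{remark}

We turn to (b). Let $\T=\R/2\pi\Z$, with distance measured along the
circle. For $m\geq1$, take the curve of \cite{BLN},
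\[
\Phi_m(t)=(\cos t,\ \sin t,\ \cos3t,\ \sin3t,\ \ldots,\
\cos3^mt,\ \sin3^mt)\in\R^{2(m+1)}.
\]
It is injective on $\T$ and satisfies $\Phi_m(t+\pi)=-\Phi_m(t)$. The
case $m=1$ of the next lemma is the result of Smilansky \cite{Sm} that
is used in \cite{BLN}.

\begin{lemma}\label{cubic}
Let $t_1,t_2\in\T$, possibly equal, and suppose that the distance
$\delta$ from $t_1$ to $t_2+\pi$ exceeds $\pi/3^m$. Then for some
$0\leq j<m$ there is an affine function of $\Phi_m(t)$ that is
nonnegative on $\T$ and vanishes exactly when
$3^jt\in\{3^jt_1,3^jt_2\}$.
\end{lemma}

\begin{proof}
Choose $0\leq j<m$ with $\pi/3<3^j\delta\leq\pi$. Since $3^j$ is odd,
the points $3^jt_1$ and $3^jt_2$ are at distance
$\pi-3^j\delta<2\pi/3$. Write them as $c\pm\alpha$ with
$0\leq\alpha<\pi/3$, and put $a=\cos\alpha>1/2$ and $\theta=3^jt-c$.
The required function is
\[
\cos3\theta+(3-12a^2)\cos\theta+8a^3
=4(\cos\theta-a)^2(\cos\theta+2a).
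\]
The left side is affine in $\Phi_m(t)$, and the last factor on the
right is positive.
\end{proof}

Put $L=3^m-1$, and let $A_{m,1}\subset\T$ be the group of the $2L$
multiples of $\pi/L$. For $s\geq2$, form $A_{m,s}$ by replacing each
point of $A_{m,1}$ with a {\em cluster} of $s$ points within distance
$10^{-m}$ of it, so that $A_{m,s}+\pi=A_{m,s}$. For $s=1$ the clusters
are single points. Note that
\begin{equation}\label{small}
2\cdot10^{-m}<\frac{\pi}{3^mL}=\frac{\pi}{L}-\frac{\pi}{3^m}.
\end{equation}

\begin{theorem}\label{edges}
Let $m,s\geq1$, not both equal to $1$. Then $\conv(\Phi_m(A_{m,s}))$
is a cs polytope of dimension $2(m+1)$ with $N=2s(3^m-1)$ vertices,
and any two vertices not from opposite clusters span an edge. In
particular, it has at least $N(N-s-1)/2>(1-3^{-m})\binom N2$ edges,
and it is $2$-neighborly if $s=1$.
\end{theorem}

\begin{proof}
For $0\leq j<m$, multiplication by $3^j$ is injective on $A_{m,s}$.
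Indeed, if $3^jt=3^jt'$, then $t-t'$ is a multiple of $2\pi/3^j$ that
lies within $2\cdot10^{-m}$ of a multiple of $\pi/L$. By (\ref{small})
these two multiples coincide. Since $3^j$ and $2L$ are coprime, both
are $0$ in $\T$.

If $t_1,t_2\in A_{m,s}$ are not in opposite clusters, then by
(\ref{small}) the distance from $t_1$ to $t_2+\pi$ exceeds $\pi/3^m$.
Lemma~\ref{cubic} and injectivity show that
$\{\Phi_m(t_1),\Phi_m(t_2)\}$ is exposed. This gives the vertices
(take $t_1=t_2$) and the edges. Each vertex has degree at least
$N-s-1$, and $s<3^{-m}(N-1)$, which gives the count.

For the dimension, we need the coordinates of $\Phi_m$ to be linearly
independent on $A_{m,s}$. If $s\geq2$, then $N>2\cdot3^m$, whereas a
nonzero trigonometric polynomial of degree at most $3^m$ has at most
$2\cdot3^m$ zeros. If $s=1$, the integers $\pm3^j$, $0\leq j\leq m$,
are distinct modulo $2L$, because any two differ by $2L+2$ or by at
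most $4\cdot3^{m-1}<2L$. The functions $e^{\pm i3^jt}$ are then
distinct characters of the group $A_{m,1}$, and so are independent.
\end{proof}

\section{Consequences for strictly antipodal sets}
The following theorem contains (\ref{old}). As in \cite{BLN}, it is
obtained by keeping half of the vertices of a cs polytope.

\begin{theorem}\label{antipodal}
Let $d\geq4$, $m=\lfloor d/2\rfloor-1$, and $L=3^m-1$. Then
\[
A'(d)\geq2^{d-2}+1\qquad\mbox{and}\qquad
A'_d(n)\geq\frac n2\Bigl(n-\Bigl\lceil\frac nL\Bigr\rceil\Bigr)
\quad\mbox{for all } n>d.
\]
\end{theorem}

\begin{proof}
Let $Y$ be a set of vertices of a cs polytope with no opposite pair,
let $u,v\in Y$, and suppose that $[u,-v]$ is an edge. Some linear
functional is maximal, among all vertices, exactly at $u$ and $-v$. It
is then minimal exactly at $-u$ and $v$, so $u$ and $v$ are strictly
antipodal in $Y$. This property survives small perturbations, so if
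$|Y|>d$ we may also arrange that $Y$ affinely spans $\R^d$.

For the first bound, take $Y=\{p_0,\ldots,p_M\}$ from
Theorem~\ref{sphere}. For the second, apply Theorem~\ref{edges} with
$s=\lceil n/L\rceil$, choose one cluster from each of the $L$ opposite
pairs, and let $Y$ consist of $n$ vertices from the chosen clusters.
Points of $Y$ in different clusters are strictly antipodal, so each
point has at least $n-s$ partners.
\end{proof}

\section{Cs $k$-neighborly polytopes from the moment curve}
In this section $k\geq3$. The plan is to bring $k$ given vertices onto
one facet of a cube, and to arrange that each facet carries a copy of
the moment curve $(t,t^2,\ldots,t^{2k})$.

Call a set $X=-X\subset\{-1,1\}^m$ {\em $k$-agreeing} if any $k$ or
fewer of its vectors, no two of them opposite, take a common value in
some coordinate. A family $\F$ of at least $k$ subsets of
$\{1,\ldots,m\}$ is {\em $k$-independent} if any $k$ of its members
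have a common element, even after some of them are replaced by their
complements. For such a family, the $\pm1$ incidence vectors of its
members and their negatives form a $k$-agreeing set of size $2|\F|$.

Large $k$-agreeing sets come from a standard use of the method of
conditional expectations \cite{ES}; compare \cite{AMS,FLL}.

\begin{lemma}\label{greedy}
Suppose that $M\geq k$ and $M^k(1-2^{1-k})^m\leq1$. Then a
$k$-agreeing subset of $\{-1,1\}^m$ of size $2M$ can be constructed
deterministically, in time polynomial in $M$ and $m$ for fixed $k$.
\end{lemma}

\begin{proof}
We fill an $M\times m$ matrix with signs. A {\em test} consists of $k$
rows with a sign attached to each, the first sign being $+$. It is
passed if the signed rows agree in some column. There are
$2^{k-1}\binom Mk<M^k$ tests, and a uniformly random matrix fails each
with probability $(1-2^{1-k})^m$. The expected number of failures is
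thus less than $1$. Fix the entries one at a time so that the
conditional expectation never increases; it is a sum, over the tests,
of explicit products over the columns. The final matrix passes every
test. In particular no two rows are equal or opposite, and the rows
with their negatives form the required set.
\end{proof}

Let $X\subset\{-1,1\}^m$ be $k$-agreeing with $|X|=2M$, and let
$s\geq1$. Split the labels $\pm1,\ldots,\pm sM$ into sets $T_x$ of
size $s$, one for each $x\in X$, so that $T_{-x}=-T_x$. Define
\[
\Psi(x,t)=\bigl(x,\ t^2x,\ t^4x,\ \ldots,\ t^{2k}x,\ \
t,\ t^3,\ \ldots,\ t^{2k-1}\bigr)\in\R^{(k+1)m+k},
\]
and let $V=\{\Psi(x,t): x\in X,\ t\in T_x\}$. The $s$ points with the
same $x$ form a {\em cluster}.

\begin{theorem}\label{kneighb}
The polytope $\conv(V)$ is cs, has $2sM$ vertices, and has dimension
at most $(k+1)m+k$. Any $k$ of its vertices, no two from opposite
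clusters, span a $(k-1)$-face. In particular, it is $k$-neighborly if
$s=1$.
\end{theorem}

\begin{proof}
The polytope is cs because $\Psi(-x,-t)=-\Psi(x,t)$. Take $r\leq k$
points of $V$, no two from opposite clusters, with labels
$t_1,\ldots,t_r$. Their vectors $x$ agree in some coordinate $j$, and
by symmetry we may assume that $x_j=1$ for all of them. The set $W$ of
all points of $V$ with $x_j=1$ is exposed by $1-x_j$. On $W$, each of
$t,t^2,\ldots,t^{2k}$ is a coordinate of $\Psi$. Hence
$\prod_{i=1}^r(t-t_i)^2$ is an affine function on $W$, and it exposes
the chosen points. The two facts of Section~2 complete the proof.
\end{proof}

\begin{remark}
Taking $s=1$ and the set $X$ given by a $k$-independent family proves
(c). Indeed, $2\lfloor(k+1)/3\rfloor\leq k-1$ for $k\geq3$, and so
\[
(k+1)m+k<2k(m+1)-2m\lfloor(k+1)/3\rfloor.
\]
\end{remark}

The next result strengthens \cite[Remark 5.3 and Corollary 5.4]{BLN}.
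Note that its exponent for $k=3$ is $1/36>0.023$.

\begin{corollary}\label{many}
Fix $k\geq3$ and put $c_k=2/(k^22^k)$. For all sufficiently large $d$
and all $s\geq1$, one can deterministically construct a cs
$d$-polytope with $N=2s\lceil2^{c_kd}\rceil$ vertices and at least
\[
\bigl(1-k^22^{-c_kd}\bigr)\binom Nk
\]
faces of dimension $k-1$. For $s=1$ it is $k$-neighborly.
\end{corollary}

\begin{proof}
Put $M=\lceil2^{c_kd}\rceil$ and $m=\lfloor(d-k)/(k+1)\rfloor$. Then
\[
\ln\bigl(M^k(1-2^{1-k})^m\bigr)\leq k\ln M-2^{1-k}m
=2^{1-k}\Bigl(\frac{\ln2}{k}-\frac1{k+1}\Bigr)d+O(1).
\]
This is negative for large $d$, since $\ln2<3/4\leq k/(k+1)$. Thus
Lemma~\ref{greedy} and Theorem~\ref{kneighb} give a polytope with $N$
vertices and dimension at most $d$.

To reach dimension exactly $d$, append the coordinates
$t^{2k+1},t^{2k+3},\ldots$ to $\Psi$ one at a time. Each step
preserves the symmetry and the exposed sets, and raises the dimension
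by at most one. By the Vandermonde determinant the dimension would
eventually reach $sM\geq d$, so we can stop at $d$.

Finally, two distinct random vertices lie in opposite clusters with
probability $s/(N-1)\leq1/M$. Hence the proportion of $k$-sets of
vertices that do not span a $(k-1)$-face is at most
$\binom k2/M\leq k^22^{-c_kd}$.
\end{proof}

\begin{remark}
If one wants only many vertices, the curve can be dropped: for a
$(k+1)$-agreeing set $X$, the polytope $\conv(X)$ is itself
$k$-neighborly. Indeed, let $S\subset X$ consist of at most $k$
vectors, no two opposite, and let $z\in X\setminus S$. The vectors of
$S\cup\{-z\}$ agree in some coordinate, so $z$ lies outside the
smallest face of the cube that contains $S$. Thus $S$ is exposed. By
Lemma~\ref{greedy}, this gives more than $e^{d/((k+1)2^k)}$ vertices
in $\R^d$ for large $d$. We have not tried to optimize the dependence
on $k$. A better one follows from binary codes and the incoherence
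criterion of compressed sensing \cite{Don,DE}. The advantage of
Theorem~\ref{kneighb} is that it accepts every $k$-independent family
and allows arbitrarily many vertices in a fixed dimension.
\end{remark}

\end{document}
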